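\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Inelastic boundary conditions]{A short proof of the uniqueness
threshold for the kinetic Fokker-Planck equation with inelastic boundary
conditions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Hwang, Jang and
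Vel\'azquez: the kinetic Fokker-Planck equation in a half-line with
restitution coefficient $r$ has infinitely many nonnegative solutions if
$r<r_c=e^{-\pi/\sqrt3}$, and exactly one weak solution if $r_c<r\le1$. Both
statements are obtained from one logarithmic solution of the adjoint
equation, and the value of $r_c$ comes from a Gaussian integral. The argument
also gives uniqueness for $r=r_c$.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of kinetic equations in domains with boundaries tend to lose
regularity on the singular set, which consists of the boundary points with
tangential velocity (cf.\ \cite{G}). Diffusion in the velocity does not remove
this effect. For the kinetic Fokker-Planck equation it has been studied with
absorbing boundary conditions in \cite{HJV0}, with specular reflection in
\cite{RW}, and with Maxwell and super-elastic conditions in \cite{KW}.

At an inelastic wall the singular set can even destroy uniqueness. We consider
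\begin{align}
\partial_tP+v\partial_xP&=\partial_{vv}P, && x>0,\ v\in\R,\ t>0,\label{FP}\\
P(0,-v,t)&=r^2P(0,rv,t), && v>0,\ t>0,\label{BC}\\
P(\cdot,0)&=P_0,\label{IC}
\end{align}
where $0<r\le1$. These equations describe a particle whose velocity is a
Brownian motion, and which leaves the wall with velocity $rv$ after hitting it
with velocity $-v$. The singular set is the point $(0,0)$. We write
\[
\R^+=(0,\infty),\qquad \V=[0,\infty)\times\R,\qquad \U=\V\setminus\{(0,0)\}.
\]

It follows from the work of McKean \cite{McK} that the particle reaches the
singular point in finite time precisely when $r$ is smaller than
\[
r_c=\exp\left(-\frac{\pi}{\sqrt3}\right).
\]
Whether it then stays there was debated by physicists (cf.\ \cite{CSB},
\cite{BK}). Processes which leave the singular point were constructed by
Bertoin \cite{Be} for $r=0$, and by Jacob \cite{J1}, \cite{J2} for $r>0$ by
means of renewal and excursion theory. Jacob also proved uniqueness in law for
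the stochastic equation, including the case $r=r_c$.

The corresponding result for \eqref{FP}--\eqref{IC} is due to Hwang, Jang and
Vel\'azquez. It is stated as Theorem 1 of \cite{HJV1} and proved in
\cite{HJV2}, with the help of the computations with hypergeometric functions
made in \cite{HJV1}. That proof applies the Hille-Yosida Theorem to operators
whose domains prescribe the asymptotics at the singular point. The resolvent
equations are solved by an extension of Perron's method.

We will prove their theorem in the following form. We denote by
$\mathcal M_+$ the finite nonnegative Radon measures, with the topology of
convergence against bounded continuous functions. Weak solutions are
nonnegative measures which satisfy the equation against $C^2$ test functions
(cf.\ Definition \ref{weak}).

\begin{theorem}\label{main}
Let $P_0\in\mathcal M_+(\R^+\times\R)$ have mass $M$, and let
\[
\X=C^\infty\big(\U\times(0,\infty)\big)\cap
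C\big([0,\infty):\mathcal M_+(\R^+\times\R)\big).
\]
\begin{itemize}
\item[(i)] If $0<r<r_c$, there are infinitely many $P\in\X$ which satisfy
\eqref{FP}, \eqref{BC} classically and take the initial value $P_0$. If $M>0$,
infinitely many of them become weak solutions when the missing mass
$M-\int P(\cdot,t)\ge0$ is placed at $(0,0)$.
\item[(ii)] If $r_c\le r\le1$, there is exactly one weak solution with initial
value $P_0$. It belongs to $\X$ and satisfies \eqref{FP}, \eqref{BC}
classically.
\end{itemize}
\end{theorem}

\begin{remark}\label{origin}
The space $\X$ printed in \cite{HJV1} asks for continuity in all of
$\V\times(0,\infty)$. The singular point is meant to be excluded, since the
solutions described in that paper are unbounded near it. We check in
Proposition \ref{unbounded} that it has to be excluded. The case $r=r_c$ is
not covered by the theorem of \cite{HJV1}, \cite{HJV2}.
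\end{remark}

The proof is short because it never determines the asymptotics of a solution
at the singular point. We only keep track of mass. For every $r$, a particle
which is pushed away from the singular point gives a solution that conserves
mass. If $r<r_c$, a particle which is stopped there gives a solution that loses
mass. If $r\ge r_c$, not even the minimum of two solutions can lose mass, and
so the two coincide. We do not recover the finer description in \cite{HJV1},
\cite{HJV2} of the solutions by boundary conditions at $(0,0)$, which is not
part of the theorem.

We use four classical tools: It\^o's formula, H\"ormander's theorem,
Kolmogorov's fundamental solution and Borel's lemma. No result of \cite{HJV1},
\cite{HJV2}, \cite{J1}, \cite{J2} or \cite{McK} is needed, but several ideas are
borrowed. The function $H$ of Section \ref{barriers} is, formally and up to
constants, the derivative at $\beta=0$ of the self-similar solutions $F_\beta$
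of \cite{HJV1}, and Lemma \ref{integral} is a counterpart of Lemma 3.4 there.
Restarting a process near a corner is a device used in \cite{VW}. The Gaussian
barrier in Lemma \ref{estimates} is of the type used in \cite{La} and
\cite{HWZ}. The uniqueness proof combines Kato's inequality \cite{Ka} with
Khasminskii's method of Lyapunov functions (cf.\ \cite{BRS}).

The following notation is used throughout. We set
\[
\LL=v\partial_x+\partial_{vv},\qquad \K=\partial_t+v\partial_x-\partial_{vv}.
\]
A function $\varphi$, possibly depending on $t$, is called \emph{compatible}
if $\varphi(0,-v)=\varphi(0,rv)$ for $v>0$. Two examples are
\[
w(v)=\max\{v,-rv\},\qquad \rho(x,v)=\max\{x^{1/3},w(v)\}.
\]
We fix a smooth nonincreasing function $\xi$, equal to $1$ in
$(-\infty,\frac12]$ and to $0$ in $[1,\infty)$. The cutoff
$\eta_\lambda=\xi(x/\lambda^3)\,\xi(w(v)/\lambda)$ is smooth and compatible, and
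\begin{equation}\label{cutoff}
\one_{\{\rho\le\lambda/2\}}\le\eta_\lambda\le\one_{\{\rho\le\lambda\}},\qquad
|\partial_v\eta_\lambda|\le C\lambda^{-1},\qquad
|\LL\eta_\lambda|\le C\lambda^{-2}.
\end{equation}
The positive constants $c,C$ may depend on $r$ and on the test function under
consideration, but never on the parameters of a cutoff or of an approximation.
We abbreviate $P(\cdot,t)$ to $P(t)$ and usually omit $dx\,dv$.

Section \ref{toy} explains the argument in a model case. In Section
\ref{barriers} we construct the two functions which detect $r_c$. Section
\ref{regularity} deals with regularity, and Section \ref{construction} with
existence. In Section \ref{final} we define weak solutions and prove
Theorem \ref{main}.

\section{A model problem: Diffusion with a singular drift.}\label{toy}

This Section is only motivation and is not used later. Consider the diffusion
in $\{x>0\}$ with generator $\LL_a=\partial_{xx}+\frac ax\partial_x$, where
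$a\ge0$. We have
\[
\LL_a\log x=(a-1)x^{-2},\qquad
\LL_ax^\theta=-\theta(1-a-\theta)x^{\theta-2}.
\]
If $a<1$, a small positive power of $x$ is a strict supersolution, and this
forces the particle to reach $x=0$. We may keep it there for any length of time
before releasing it, and each choice gives a different solution of the forward
equation.

If $a\ge1$, then $\log x$ is a subsolution which tends to $-\infty$ at $x=0$.
Its truncations can be used as test functions to show that no nonnegative
supersolution of the forward equation loses mass. The minimum of two solutions
is such a supersolution. Hence two probability solutions with the same initial
value have a minimum of mass one, and they are equal.

We now look for the analogues of $\log x$ and $x^\theta$.

\section{Sub and supersolutions of the adjoint problem.}\label{barriers}

We use the variables $y=(9x)^{1/3}$ and $\zeta=v/y$. Then $y(1+|\zeta|)$ is
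comparable to $\rho$. Since $\partial_xy=3y^{-2}$, we have
\begin{equation}\label{selfsim}
\LL\log y=3\zeta y^{-2},\qquad
\LL\,h(\zeta)=y^{-2}\left(h''-3\zeta^2h'\right).
\end{equation}

\subsection{A logarithmic solution and the value of $r_c$.}

\begin{proposition}\label{propH}
There is a function $H\in C(\U)$, smooth for $x>0$, such that $H-\log\rho$ is
bounded, $\LL H=0$ and $|H_v|\le C/\rho$ for $x>0$, and
\begin{equation}\label{jump}
H(0,rv)-H(0,-v)=\log(r/r_c),\qquad v>0.
\end{equation}
\end{proposition}

The proof rests on the following computation.

\begin{lemma}\label{integral}
The function $p(\zeta)=3\int_\zeta^\infty s\,e^{\zeta^3-s^3}ds$ solves
$p'-3\zeta^2p+3\zeta=0$. It satisfies $p(\zeta)=1/\zeta+O(\zeta^{-4})$ as
$\zeta\to\pm\infty$, and
\[
\lim_{R\to\infty}\int_{-R}^Rp(\zeta)\,d\zeta=\frac{\pi}{\sqrt3}.
\]
\end{lemma}

\begin{proof}
The equation follows by differentiation. It gives
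$\big(e^{-\zeta^3}(p-1/\zeta)\big)'=\zeta^{-2}e^{-\zeta^3}$. L'H\^opital's rule,
with denominator $\zeta^{-4}e^{-\zeta^3}$, then shows that
$\zeta^4(p-1/\zeta)\to-\frac13$ as $\zeta\to\pm\infty$.

Put $s=\zeta+u$ and $z=\zeta+u/2$. Then $s^3-\zeta^3=3uz^2+u^3/4$, so that
\[
\int_{-R}^Rp\,d\zeta=3\int_0^\infty e^{-u^3/4}
\int_{-R+u/2}^{R+u/2}\Big(z+\frac u2\Big)e^{-3uz^2}\,dz\,du.
\]
The odd term $ze^{-3uz^2}$ contributes to the inner integral only through
$[R-\frac u2,R+\frac u2]$. This contribution is bounded by $\sqrt u$ and tends
to zero as $R\to\infty$. By dominated convergence the limit equals
\[
3\int_0^\infty e^{-u^3/4}\,\frac u2\sqrt{\frac{\pi}{3u}}\,du
=\frac{\sqrt{3\pi}}2\int_0^\infty\sqrt u\,e^{-u^3/4}du
=\frac{\sqrt{3\pi}}2\cdot\frac{2\sqrt\pi}3=\frac\pi{\sqrt3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propH}]
Let $h(\zeta)=\int_0^\zeta p$ and $H=\log y+h(\zeta)$. Then $\LL H=0$ by
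\eqref{selfsim}, and $|H_v|=|p(\zeta)|/y\le C/\rho$. By Lemma \ref{integral},
$h(\zeta)-\log|\zeta|$ has finite limits $c_\pm$ as $\zeta\to\pm\infty$, and
$c_+-c_-=\pi/\sqrt3$. Therefore $H$ extends continuously to $\U$, with
$H(0,\pm v)=\log v+c_\pm$ for $v>0$. This gives \eqref{jump}. Finally,
$H-\log\rho$ is continuous in $\U$ and invariant under
$(x,v)\mapsto(\lambda^3x,\lambda v)$, so it is bounded.
\end{proof}

\subsection{The case $r<r_c$: A strict supersolution.}

\begin{proposition}\label{propPhi}
Let $r<r_c$. There are $\theta\in(0,1)$ and a compatible function
$\Phi\in C(\V)$, smooth for $x>0$, such that for $x>0$
\[
c\rho^\theta\le\Phi\le C\rho^\theta,\qquad |\Phi_v|\le C\rho^{\theta-1},\qquad
\LL\Phi\le-c\rho^{\theta-2}.
\]
\end{proposition}

\begin{proof}
Let $J=\arctan(1+\zeta)$ and $q=(1+(1+\zeta)^2)^{-1}$. The function $J$ is
bounded and continuous in $\U$, with $J(0,\pm v)=\pm\pi/2$ for $v>0$, and
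$|J_v|=q/y\le C/\rho$. By \eqref{selfsim},
\[
-y^2\LL J=q\,\big[3\zeta^2+2(1+\zeta)q\big].
\]
The bracket is positive for $\zeta\ge-1$. It is also positive for $\zeta<-1$,
because $|2(1+\zeta)q|\le1$. The right-hand side tends to $3$ as
$\zeta\to\pm\infty$, so it has a positive lower bound. Hence
$\LL J\le-c\rho^{-2}$.

Let $\kappa=\frac1\pi\log(r_c/r)>0$. By \eqref{jump}, the function
$\Phi=\exp(\theta(H+\kappa J))$ is compatible. It satisfies the first two
estimates, and
\[
\LL\Phi=\theta\Phi\big[\kappa\LL J+\theta(H_v+\kappa J_v)^2\big]
\le\theta\Phi\rho^{-2}(-c+C\theta),
\]
with $c,C$ independent of $\theta$. It remains to take $\theta$ small.
\end{proof}

\section{Regularity away from the singular point.}\label{regularity}

We work with a notion of solution in which the test functions vanish near
$(0,0)$.

\begin{definition}\label{local}
A \emph{local solution} with initial value $P_0$ is a nonnegative measure
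$\mu$ on $\U\times[0,\infty)$ such that $\mu(\U\times I)\le M|I|$ for every
interval $I$, and
\begin{equation}\label{localid}
\int(\varphi_t+\LL\varphi)\,d\mu+\int\varphi(\cdot,0)\,dP_0=0
\end{equation}
for every compatible $\varphi\in C_c^2(\U\times[0,\infty))$.
\end{definition}

\begin{proposition}\label{propreg}
A local solution has a density $P\in C^\infty(\U\times(0,\infty))$ which solves
\eqref{FP}, \eqref{BC}. We have $\int P(t)\le M$ for all $t>0$, and
$P(t)\to P_0$ in $\mathcal M_+(\R^+\times\R)$ as $t\to0$. For $T>0$ and
compatible $\varphi\in C_c^2(\U\times[0,T])$,
\begin{equation}\label{green}
\int P(T)\varphi(\cdot,T)=\int\varphi(\cdot,0)\,dP_0
+\int_0^T\!\!\int P\,(\varphi_t+\LL\varphi)\,dt.
\end{equation}
The difference of two local solutions with the same initial value, extended by
zero to $t\le0$, belongs to $C^\infty(\U\times\R)$.
\end{proposition}

We recall three classical facts.
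\begin{itemize}
\item[(a)] A distribution $u$ is smooth in any open set in which $\K u$ is
smooth (cf.\ \cite{Ho}).
\item[(b)] The operator $\K$ has the fundamental solution (cf.\ \cite{Ko},
\cite{Ho})
\[
\Gamma(x,v,t;x',v',t')=\frac{\sqrt3}{2\pi\tau^2}
\exp\left(-\frac{(v-v')^2}{4\tau}
-\frac{3}{\tau^3}\Big(x-x'-\tau\frac{v+v'}2\Big)^2\right)
\]
for $\tau=t-t'>0$, with $\Gamma=0$ for $\tau\le0$. If $S$ is a compactly
supported distribution, its potential $\Gamma S$ solves $\K\Gamma S=S$. Outside
the support of $S$ it is obtained by applying $S$ to the kernel.
\item[(c)] Given smooth functions $b_0,b_1,\dots$ in an open set
$\omega\subset\R^2$, there is $A\in C^\infty(\R\times\omega)$ with
$\partial_x^kA|_{x=0}=b_k$ for all $k$ (Borel's lemma).
\end{itemize}

Results like the next Lemma are known for other boundary conditions (cf.\
\cite{HJV0}, where $\Gamma$ is also used, and \cite{RW}, \cite{KW}). We need a
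version for measures.

\begin{lemma}\label{smooth}
Let $I\subset\R$ be an open interval. Let $\mu$ be a locally finite signed
measure on $\U\times I$ such that $\int(\varphi_t+\LL\varphi)\,d\mu=0$ for all
compatible $\varphi\in C_c^\infty(\U\times I)$. Then $\mu$ has a density
$P\in C^\infty(\U\times I)$ which solves \eqref{FP}, \eqref{BC} for $t\in I$.
\end{lemma}

\begin{proof}
By (a), $\mu$ has a smooth density $P$ in $\{x>0\}$, and $\K P=0$ there. Take
$\varphi=x\,\xi(x/\eps)\,a(v,t)$ with $a\in C_c^\infty(\{v\ne0\}\times I)$ and
let $\eps\to0$. We get $\int_{\{x=0\}}va\,d\mu=0$, so $\mu$ does not charge the
wall.

Extend $\mu$ by zero to $x<0$. In the region $\{v\neq0\}$, the distribution
$\K\mu$ annihilates every test function which vanishes at $x=0$, since such a
function is compatible. Hence in this region
\[
\K\mu=\delta(x)\,\gamma(v,t)
\]
for some distribution $\gamma$.

\emph{Negative velocities.} Let $v_0<0$ and $t_0\in I$, and let
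$\chi\in C_c^\infty(\{v<0\}\times I)$ be equal to $1$ near $(v_0,t_0)$. By (a)
and (b), $\mu-\Gamma(\delta(x)\chi\gamma)$ is smooth near $(0,v_0,t_0)$. For
$x>0$ the potential equals
$\langle\chi\gamma,\Gamma(x,v,t;0,\cdot,\cdot)\rangle$. If $x\ge0$ and
$v,v'\le-c$, the exponent in $\Gamma(x,v,t;0,v',t')$ is at most $-3c^2/\tau$. In
this range the kernel is therefore smooth in all its variables, up to $x=0$ and
across $\tau=0$. It follows that $P$ is smooth up to the wall for $v<0$.
Computing $\K(P\one_{\{x>0\}})$, we find $\gamma=vP(0,v,t)$ for $v<0$.

\emph{Positive velocities.} For $a\in C_c^\infty(\{v>0\}\times I)$, the function
$\xi(x)[a(v,t)+a(-rv,t)]$ is compatible. Thus
$\langle\gamma,a\rangle=-\iint_{v<0}vP(0,v,t)\,a(-rv,t)\,dv\,dt$, that is,
\[
\gamma=v\,b_0\quad\text{for }v>0,\qquad b_0(v,t)=r^{-2}P(0,-v/r,t).
\]
The function $b_0$ is smooth by the previous step. Define
$b_{k+1}=v^{-1}(\partial_{vv}-\partial_t)b_k$, and take $A$ as in (c). Then
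$\K A$ vanishes to infinite order at $x=0$, and so
\[
\K\big(\mu-A\one_{\{x>0\}}\big)=-\one_{\{x>0\}}\K A
\]
is smooth in $\{v>0\}$. By (a), $(P-A)\one_{\{x>0\}}$ is smooth across the wall.
Hence $P$ is smooth up to the wall for $v>0$, with boundary value $b_0$. This is
\eqref{BC}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propreg}]
A local solution does not charge $\{t=0\}$, so Lemma \ref{smooth} with
$I=(0,\infty)$ gives the density. The bound $\int P(t)\le M$ holds for almost
every $t$, and then for every $t$ by Fatou's lemma. A cutoff in time in
\eqref{localid} gives \eqref{green}. In particular
$\int P(t)\varphi\to\int\varphi\,dP_0$ as $t\to0$ for
$\varphi\in C_c^\infty(\R^+\times\R)$. Since $\int P(t)\le M$, this implies
convergence in $\mathcal M_+(\R^+\times\R)$. The last assertion is Lemma
\ref{smooth} with $I=\R$, because the initial terms in \eqref{localid} cancel.
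\end{proof}

\section{Construction of trapping and nontrapping solutions.}
\label{construction}

\begin{proposition}\label{propex}
Let $0<r\le1$. There are local solutions $P_{tr}\le P_{nt}$ with initial value
$P_0$, both in $\X\cap C((0,\infty):L^1)$, such that $\int P_{nt}(t)=M$ for all
$t>0$ and $N(t)=\int P_{tr}(t)$ is nonincreasing. If $r<r_c$, then $N(t)\to0$ as
$t\to\infty$.
\end{proposition}

\subsection{A particle with a minimal rebound speed.}

We may assume $M=1$. Let $B$ be a Brownian motion, and let $Z_0$ be independent
of $B$ with law $P_0$. For $\eps>0$ we define $Z=Z^\eps=(X,V)$, starting from
$Z_0$, by
\[
dX=V\,dt,\quad dV=\sqrt2\,dB\quad\text{while }X>0,\qquad
V_t=\max\{-rV_{t-},\eps\}\quad\text{when }X_t=0.
\]
Between two collisions, $V$ passes from a value $\ge\eps$ to a value $\le0$.
Since $B$ is continuous, there are finitely many collisions in each bounded
time interval. Thus $Z$ is defined for all times.

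We call a collision \emph{slow} if $-rV_{t-}<\eps$. A compatible function of $Z$
can jump only at a slow collision, and both endpoints of such a jump lie in
$\{\rho\le\eps\}$. Let $\varphi$ be a compatible $C^2$ function, with bounded
support in $(x,v)$, which is constant in $\{\rho\le\eps\}$. Then
$\varphi(Z_t,t)$ has no jumps, and It\^o's formula gives
\begin{equation}\label{ito}
\E\,\varphi(Z_S,S)=\int\varphi(\cdot,0)\,dP_0
+\E\int_0^S(\varphi_t+\LL\varphi)(Z_t,t)\,dt
\end{equation}
for every bounded stopping time $S$. We also define
\[
\sigma_\eps=\inf\{t\ge0:\rho(Z^\eps_t)\le\eps\}.
\]
Just before a slow collision we have $\rho(Z)<\eps$, so none occurs in
$[0,\sigma_\eps]$. Consequently, if $\eps'<\eps$, then $Z^{\eps'}=Z^\eps$ up to
time $\sigma_\eps$, and $\sigma_{\eps'}\ge\sigma_\eps$.

\begin{lemma}\label{estimates}
For all $\eps,\delta,t>0$ we have
\begin{equation}\label{noatom}
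\PP\big(w(V_t)\le\delta\big)\le2\big(\delta/\sqrt t\,\big)^{r^2}.
\end{equation}
If $r<r_c$, we also have
\begin{equation}\label{collapse}
\PP(\sigma_\eps>t)\le\int\min\big\{1,C(\rho/\sqrt t\,)^\theta\big\}\,dP_0.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le s\le t$, put $\tau=t+\delta^2-s$ and
$u(v,s)=\tau^{-r^2/2}\exp(-w(v)^2/4\tau)$. This function is $C^1$, and $u_v$ is
bounded and Lipschitz. Since $r^2\le(w')^2\le1$, we have for $v\ne0$
\[
u_s+u_{vv}=\left[\frac{r^2-(w')^2}{2\tau}
-\frac{(1-(w')^2)\,w^2}{4\tau^2}\right]u\le0.
\]
Mollification in $v$ preserves this inequality. We apply It\^o's formula to the
mollified function and pass to the limit, recalling that there are finitely
many jumps. A collision never decreases $w(V)$, so the jumps of $u(V_s,s)$ are
nonpositive. We obtain
$u(V_t,t)\le u(V_0,0)+\sqrt2\int_0^tu_v\,dB$. Taking expectations,
\[
\delta^{-r^2}e^{-1/4}\,\PP\big(w(V_t)\le\delta\big)\le\E\,u(V_t,t)\le t^{-r^2/2},
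\]
which gives \eqref{noatom}.

To prove \eqref{collapse} we condition on $Z_0=z$ and set $R=\sqrt t$. We may
assume $\eps<\rho(z)<R$, since otherwise the bound is trivial. Let $S$ be the
minimum of $t$ and the first time at which $\rho(Z)$ leaves $(\eps,R)$. There
is no slow collision in $[0,S]$. Hence $\rho(Z)$ and $\Phi(Z)$ are continuous in
this interval, and $\Phi_v(Z)$ is bounded. We apply It\^o's formula to $\Phi$ in
compact intervals without collisions, use Proposition \ref{propPhi}, and let
the endpoints tend to the collision times. Adding the resulting inequalities
and taking expectations, we get
\[
\E\big[\Phi(Z_S)+cR^{\theta-2}S\big]\le\Phi(z).
\]
If $\sigma_\eps>t$, then either $\rho(Z_S)=R$ or $S=R^2$. In both cases the
bracket is at least $cR^\theta$. Therefore
$\PP(\sigma_\eps>t\mid Z_0=z)\le C(\rho(z)/R)^\theta$.
\end{proof}

\subsection{The limit $\eps\to0$.}

\begin{proof}[Proof of Proposition \ref{propex}]
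We define measures $\nu^\eps\le\mu^\eps$ on $\U\times[0,\infty)$ by
\[
\int g\,d\mu^\eps=\E\int_0^\infty g(Z_t^\eps,t)\,dt,\qquad
\int g\,d\nu^\eps=\E\int_0^{\sigma_\eps}g(Z_t^\eps,t)\,dt.
\]
They give mass at most $|I|$ to $\U\times I$. A test function in Definition
\ref{local} vanishes in $\{\rho\le\eps\}$ for small $\eps$, and then both
measures satisfy \eqref{localid}, by \eqref{ito}. As $\eps$ decreases to zero,
$\nu^\eps$ increases to a limit, and a subsequence of $\mu^\eps$ converges
against functions in $C_c(\U\times[0,\infty))$. The limits are local solutions
$P_{tr}\le P_{nt}$, to which Proposition \ref{propreg} applies.

By \eqref{ito} with $\varphi=\eta_R$, together with \eqref{cutoff} and
\eqref{noatom}, we have for $R\ge2\eps$
\[
\E\,(\eta_R-\eta_\delta)(Z^\eps_t)\ge
\int\eta_R\,dP_0-CtR^{-2}-2\big(\delta/\sqrt t\,\big)^{r^2}.
\]
Since $\eta_R-\eta_\delta\in C_c(\U)$, the same lower bound holds for
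$\int P_{nt}(t)(\eta_R-\eta_\delta)$, first for almost every $t$ and then, by
continuity, for every $t>0$. Letting $\delta\to0$ and $R\to\infty$, we obtain
$\int P_{nt}(t)=1$.

The function $P_{nt}$ is pointwise continuous in $t>0$ and has constant mass. By
Scheff\'e's lemma it is continuous in $L^1$. The same is then true of $P_{tr}$,
which is pointwise continuous and dominated by $P_{nt}$. Continuity at $t=0$ is
contained in Proposition \ref{propreg}, so both functions belong to $\X$.

Finally, $N(t)=\lim_{\eps\to0}\PP(\sigma_\eps>t)$ for almost every $t$. Since
$N$ is continuous, it is nonincreasing. If $r<r_c$, it tends to zero by
\eqref{collapse} and dominated convergence.
\end{proof}

\section{Weak solutions. Proof of Theorem \ref{main}.}\label{final}

\begin{definition}\label{weak}
A \emph{weak solution} of \eqref{FP}--\eqref{IC} is a measurable family
$f(t)\in\mathcal M_+(\V)$, $t>0$, such that
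\begin{equation}\label{weakid}
\int\varphi(\cdot,T)\,df(T)=\int\varphi(\cdot,0)\,dP_0
+\int_0^T\!\!\int(\varphi_t+\LL\varphi)\,df(t)\,dt
\end{equation}
for every $T>0$ and every compatible $\varphi\in C^2(\V\times[0,T])$ for which
$\varphi$, $\varphi_t$, $\varphi_v$ and $\LL\varphi$ are bounded.
\end{definition}

This is Definition 5.5 of \cite{HJV1}, up to conventions which do not affect
the result (cf.\ Remark \ref{conventions}).

\begin{lemma}\label{completion}
Let $P$ be a local solution and $m(t)=M-\int P(t)$. If $r<1$, or if $m\equiv0$,
then $f(t)=P(t)+m(t)\delta_{(0,0)}$ is a weak solution.
\end{lemma}

\begin{proof}
Since $f(t)$ has mass $M$, the identity \eqref{weakid} holds for functions of
$t$ alone. We may therefore assume $\varphi(0,0,t)=0$. Differentiating the
compatibility condition, we find $(1+r)\varphi_v=0$ and
$(1-r^2)\varphi_{vv}=0$ at the singular point. Hence the atom contributes
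nothing to \eqref{weakid}. Moreover, $|\varphi|\le C\rho^2$ and
$|\varphi_v|\le C\rho$ for $\rho\le1$.

Apply \eqref{green} to $\chi\varphi$, where $\chi=\eta_R-\eta_\delta$ and
$\delta\le1\le R$. By \eqref{cutoff}, the error term
$2\chi_v\varphi_v+\varphi\LL\chi$ is uniformly bounded. It tends to zero
pointwise in $\U$ as $\delta\to0$ and $R\to\infty$. Dominated convergence gives
\eqref{weakid}.
\end{proof}

\subsection{The case $r<r_c$: Nonuniqueness.}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Suppose first that $M>0$. Let $W=P_{nt}-P_{tr}\ge0$ for $t>0$, and $W=0$ for
$t\le0$. By Proposition \ref{propreg}, $W$ is a smooth solution of \eqref{FP},
\eqref{BC} in $\U\times\R$. Its mass $M-N(t)$ tends to $0$ as $t\to0$ and to $M$
as $t\to\infty$. Thus $W\in C(\R:L^1)$ and $W\not\equiv0$. For $a\ge0$ we define
\[
P^a(t)=P_{tr}(t)+W(t-a).
\]
This corresponds to a particle which waits for a time $a$ at its first visit to
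the singular point.

Each $P^a$ belongs to $\X$ and satisfies \eqref{FP}--\eqref{IC} as well as
\eqref{localid}. Its mass is $N(t)\le M$ for $t\le a$, and
$N(t)+M-N(t-a)\le M$ for $t>a$. So $P^a$ is a local solution, and Lemma
\ref{completion} completes it to a weak solution. If $P^a=P^b$ with $a\ne b$,
then $W$ is periodic in $t$. This is impossible, because $W$ vanishes for
$t\le0$ but not identically.

If $M=0$, we take the function $W$ associated with any nonzero initial value.
Its positive multiples are distinct classical solutions in $\X$ with initial
value zero.
\end{proof}

\subsection{The case $r\ge r_c$: Uniqueness.}

The following Lemma holds for every $r\in(0,1]$.

\begin{lemma}\label{minimum}
Let $P_1,P_2\ge0$ be solutions of \eqref{FP}, \eqref{BC} which are continuous in
$\U\times(0,\infty)$ and smooth for $x>0$. Assume that $\int P_1(t)\le M$ for
all $t$, and let $Q=\min\{P_1,P_2\}$. Let $\varphi\in C(\V)$ be nonnegative,
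bounded, zero near $(0,0)$ and smooth for $x>0$, with $\varphi_v$ bounded.
Suppose that
\[
\varphi(0,rv)\ge\varphi(0,-v)\quad\text{for }v>0,\qquad
\LL\varphi\ge g\quad\text{for }x>0,
\]
where $g$ is bounded and measurable. Then
\[
\int Q(t)\varphi\ge\int Q(s)\varphi+\int_s^t\!\!\int Q(\tau)\,g\,d\tau,
\qquad 0<s<t.
\]
\end{lemma}

\begin{proof}
For $R\ge1$ we have $\LL(\varphi\eta_R)\ge g\eta_R-C/R$. Since $\int Q(t)\le M$,
it is enough to consider $\varphi$ and $g$ with bounded support.

Let $D=P_1-P_2$. If $F$ is smooth and convex, then
$\K F(D)=-F''(D)D_v^2\le0$ for $x>0$. Letting $F$ tend to the absolute value, we
see that $Q=\frac12(P_1+P_2-|D|)$ satisfies $\K Q\ge0$ in $\{x>0\}$ in the sense
of distributions. We test this inequality with $\omega_\eps\varphi$, where
$\omega_\eps(x)=1-\xi(x/\eps)$:
\[
\int\big(Q(t)-Q(s)\big)\omega_\eps\varphi\ge
\int_s^t\!\!\int Q\,\big(\omega_\eps g+v\,\omega_\eps'\varphi\big)\,d\tau.
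\]
The function $Q$ is continuous up to the wall on the support of $\varphi$, and
it satisfies \eqref{BC}. As $\eps\to0$, the integral
$\int Qv\,\omega_\eps'\varphi$ therefore tends, uniformly in $\tau\in[s,t]$, to
\[
\int_\R vQ(0,v,\tau)\varphi(0,v)\,dv
=\int_0^\infty vQ(0,-v,\tau)\big[\varphi(0,rv)-\varphi(0,-v)\big]dv\ge0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By Proposition \ref{propex} and Lemma \ref{completion}, $P_{nt}$ is a weak
solution with the stated regularity.

We next show that two local solutions $P_1,P_2$ with initial value $P_0$
coincide. Define
\[
G_n(h)=\frac1n\int_{-\infty}^h\big(\xi(s)-\xi(s+n)\big)\,ds.
\]
Then $G_n=0$ for $h\le-n$, $G_n=1$ for $h\ge1$, $0\le G_n'\le1/n$ and
$G_n''\ge\xi'/n$. By Proposition \ref{propH}, the functions $\varphi_n=G_n(H)$
vanish near $(0,0)$, have bounded derivative in $v$, and tend to $1$ pointwise
in $\U$. Since $r\ge r_c$, \eqref{jump} gives
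$\varphi_n(0,rv)\ge\varphi_n(0,-v)$. Moreover,
\[
\LL\varphi_n=G_n''(H)H_v^2\ge\frac1n\,\xi'(H)H_v^2\ge-\frac Cn,
\]
because $\rho\ge c$ wherever $\xi'(H)\ne0$. We apply Lemma \ref{minimum} to
$\varphi_n$ and let $n\to\infty$. This gives $\int Q(t)\ge\int Q(s)$ for
$0<s<t$, where $Q=\min\{P_1,P_2\}$.

By Proposition \ref{propreg}, as $s\to0$ we have $P_1(s)\to P_0$, and
$P_1(s)-P_2(s)\to0$ locally uniformly in $\U$. Hence
\begin{equation}\label{Qinit}
\int Q(s)\chi\to\int\chi\,dP_0\qquad\text{for }\chi\in C_c(\R^+\times\R).
\end{equation}
It follows that $\int Q(t)\ge M$. But $Q\le P_i$ and $\int P_i(t)\le M$, so
$P_1=Q=P_2$.

Now let $f$ be a weak solution. The choice $\varphi=1$ shows that $f(t)$ has mass
$M$. The restriction of $f(t)\,dt$ to $\U\times[0,\infty)$ is then a local
solution, so it equals $P_{nt}$. Using \eqref{weakid} with
$\varphi\in C_c^\infty(\R^+\times\R)$, we get $f(T)=P_{nt}(T)$ in $\R^+\times\R$
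for every $T>0$. This accounts for all the mass of $f(T)$, and therefore
$f=P_{nt}$.
\end{proof}

\begin{remark}\label{conventions}
In \cite{HJV1} the points $(0,-v)$ and $(0,rv)$ are identified, a point at
infinity is added, and $(0,0)$ is omitted from the last integral in
\eqref{weakid}. As the term at time $T$ in that identity indicates, we do not
require test functions to vanish at $t=T$.

These conventions do not affect existence, since $P_{nt}$ keeps all its mass in
$\R^+\times\R$. They do not affect uniqueness either, since its proof needs only
$\varphi=1$ and smooth test functions with compact support in $\U$.

On the identified space one may wish to admit only those $\varphi$ for which
$\LL\varphi$ is also compatible. Nothing is lost by this. Given a smooth
compatible $\varphi$ with compact support in $\U$, we can add
$x\,\xi(x/\eps)\,b(v,t)$ to it, with $b$ chosen so that $\LL\varphi+vb$ takes any
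prescribed smooth compatible values, compactly supported in $\{v\neq0\}$, on the
wall. Letting $\eps\to0$, we find from $\varphi=0$ that $f(t)\,dt$ does not
charge $\{x=0,\ v\ne0\}$, and then that \eqref{localid} holds for every such
$\varphi$.
\end{remark}

\subsection{The case $r<r_c$: Failure of continuity at the singular point.}

The proof of Theorem \ref{main} is complete. It remains to justify Remark
\ref{origin}.

\begin{proposition}\label{unbounded}
Let $r<r_c$ and $M>0$. No nonnegative solution of \eqref{FP}, \eqref{BC} which
is smooth for $x>0$, and which tends to $P_0$ in the sense of distributions as
$t\to0$, is continuous in $\V\times(0,\infty)$.
\end{proposition}

\begin{proof}
Suppose that $P$ is such a continuous solution, and let $Q=\min\{P_{nt},P\}$.
The difference $P-P_{nt}$, extended by zero to $t\le0$, is a distributional
solution of \eqref{FP} in $\{x>0\}$, so it is smooth there. Thus \eqref{Qinit}
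holds, and we can fix $s>0$ with $Q(s)\not\equiv0$.

By Proposition \ref{propPhi}, the compatible function $u=e^{-\Phi}$ satisfies
\[
\LL u=u\,(\Phi_v^2-\LL\Phi)\ge g,\qquad g=c(1+\rho)^{-2}u.
\]
For $\delta\le1$ we then have
$\LL\big((1-\eta_\delta)u\big)\ge g-C\delta^{-2}\one_{\{\rho\le\delta\}}$. The
set $\{\rho\le\delta\}$ has area $C\delta^4$, and $Q$ is bounded in
$\{\rho\le1\}\times[s,t]$. Lemma \ref{minimum} therefore gives, as $\delta\to0$,
\[
M\ge\int Q(t)u\ge\int Q(s)u+\int_s^t\!\!\int Q(\tau)\,g\,d\tau,\qquad t>s.
\]
In particular $\int Q(t)u\ge b$ for all $t>s$, where $b=\int Q(s)u>0$. Choose $R$
such that $u\le b/(2M)$ for $\rho>R$. Then
$\int_{\{\rho\le R\}}Q(t)u\ge b/2$, and so
$\int Q(t)g\ge c(1+R)^{-2}b/2$ for all $t>s$. This contradicts the displayed
inequality for large $t$.
\end{proof}

\end{document}
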